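\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,url}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\sU}{\mathscr U}
\newcommand{\sY}{\mathscr Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wK}{\widetilde K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\LC}{LC}

\title{Toric degenerations via centers of valuations}
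\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 13F30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Foster and Ranganathan on degenerations of toric varieties over valuation rings of finite rank. One lemma on linear inequalities and one induction show that every valuation of the function field over the base has exactly one center on the model. The components of all the fibers are then closures of centers of monomial valuations. The finite type condition implicit in the original statement can fail, and we determine exactly when it holds.
\end{abstract}

\maketitle

\section{Introduction}

Toric degenerations over a discrete valuation ring go back to Mumford \cite[Chapter IV]{KKMS}. Gubler \cite{Gub13} constructed them over every valuation ring of rank one, where they were classified by Gubler and Soto \cite{GS15}. Foster and Ranganathan \cite{FR} then treated valuation rings of finite rank. Over such a ring a toric variety degenerates in several stages, and the main theorem of \cite{FR} describes each stage by a polyhedral complex.

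Our aim is a short and complete proof of that theorem. The proof treats all stages at once and does not rely on the rank one theory.

\subsection{The situation in rank one}\label{ss:rankone}
Let $M$ be a lattice with dual $N$, and let $R$ be a valuation ring with value group $\Gamma\subset\RR$. Gubler attaches to a complete $\Gamma$-admissible fan in $N_\RR\times\RR_{\ge0}$ a flat, separated and universally closed $R$-scheme \cite[\S7 and Proposition 11.8]{Gub13}. The slice of the fan at height $0$ describes the generic fiber, and the slice at height $1$ describes the special fiber. Two details of his results will reappear below. The component at a vertex $w$ has character lattice $\{u\in M:\langle u,w\rangle\in\Gamma\}$ \cite[Corollary 6.15]{Gub13}. If $\Gamma$ is not discrete, the scheme is of finite type only when the vertices have coordinates in $\Gamma$ \cite[Proposition 6.9]{Gub13}.

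\subsection{Valuation rings of finite rank}
Let $\Lambda=\RR^{(k)}$ be $\RR^k$ ordered lexicographically, with $k\ge1$, and put $N_\Lambda=\Hom(M,\Lambda)$. Fix a field $K$ and a valuation $\nu\colon K^\times\to\Lambda$, with valuation ring $R$ and value group $\Gamma$. The convex subgroups $0=\Delta_0\subsetneq\dots\subsetneq\Delta_n=\Gamma$ correspond to the primes $\fp_0\supsetneq\dots\supsetneq\fp_n=0$ of $R$. The localization $R_i=R_{\fp_i}$ is a valuation ring with maximal ideal $\fp_i$ and value group $\Gamma_i=\Gamma/\Delta_i$. We write $\wK_i$ for its residue field, so that $\wK_n=K$.

\subsection{The theorem in finite rank}
In \cite{FR} the ray $\RR_{\ge0}$ is replaced by a set $\cE$ of endomorphisms of $\Lambda$. A $\Gamma$-admissible fan $\Sigma$ in $N_\Lambda\times\cE$ has slices $\rec_0(\Sigma),\dots,\rec_n(\Sigma)$ in $N_\Lambda$, and it defines an $R$-scheme $\sY(\Sigma)$. We recall these constructions, and the embeddings $\Gamma_i\subset\Lambda$, in the body of the paper.

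\begin{mainthm}
Let $\Sigma$ be a complete $\Gamma$-admissible fan in $N_\Lambda\times\cE$. Then $\sY(\Sigma)$ is flat, separated and universally closed over $R$. It is of finite type, and hence proper, if and only if
\begin{equation}\tag{F}\label{F}
\{\gamma\in\Gamma:\gamma+\langle u,w\rangle\ge0\}\ \text{has a least element for all $u\in M$ and all vertices $w$ of $\rec_0(\Sigma)$.}
\end{equation}
Whether or not \eqref{F} holds, the following are true for $0\le i\le n$.
\begin{itemize}
\item[\bf(i)] The reduced fiber $\sY(\Sigma)^{\mathrm{red}}_{\wK_i}=(\sY(\Sigma)\otimes_RR_i)^{\mathrm{red}}_{\wK_i}$ is obtained by gluing proper toric $\wK_i$-varieties equivariantly along closures of torus orbits.
\item[\bf(ii)] Its irreducible components correspond naturally and bijectively to the vertices of $\rec_i(\Sigma)$. The reduced component at $w$ is equivariantly isomorphic to the toric variety whose fan is the star of $w$ and whose character lattice is $M_w=\{u\in M:\langle u,w\rangle\in\Gamma_i\}$.
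\item[\bf(iii)] The generic fiber is the toric $K$-variety with fan $\rec_n(\Sigma)$.
\end{itemize}
If $K$ is algebraically closed, then \eqref{F} holds and all the fibers are reduced.
\end{mainthm}

\begin{remark}
The statement in \cite{FR} asserts properness with no hypothesis, although finite type is proved there only for algebraically closed $K$. The unrestricted assertion is false: Example~\ref{ex} is a counterexample with $\Gamma=\ZZ^2$. Since \eqref{F} is necessary and sufficient, we obtain properness in every case in which it is true. All other assertions of the original theorem are proved for arbitrary $K$. The lattice $M_w$ is left implicit in \cite{FR}, and it equals $M$ when $K$ is algebraically closed.
\end{remark}

\subsection{Comparison with earlier work}
The only earlier proof we know in higher rank is that of \cite{FR}, which follows Gubler's. It passes to pointed quotients, studies a weight function on each chart, compares recession polyhedra with projections, and computes the generic fiber separately. It refers to \cite{Gub13} for the gluing maps and for separatedness, takes for granted that minima are attained at vertices, and does not address universal closedness.

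The present proof has two main steps. Lemma~\ref{lem:key} writes a power of any monomial that is nonnegative on a polyhedron in terms of the monomials defining the polyhedron. Proposition~\ref{prop:center} shows that each valuation has exactly one center, by cutting $N_\Lambda$ along hyperplanes. This gives separatedness and universal closedness together. It also produces each component of each fiber globally, as the closure of a single point. We need no pointed quotients, weight functions, projections or noetherian approximation, and the generic fiber is not a special case. Beyond elementary algebra, we quote only the valuative criterion and basic facts about cones and toric varieties over a field \cite{Ful93}.

The ingredients have familiar sources. Lemma~\ref{lem:key} is the affine Farkas lemma with constants in $\Lambda$, proved as in linear programming; see \cite{DK24} for related versions over ordered modules. Its multiplicative form is used in rank one in \cite[\S4]{GS15} and \cite[\S2]{Sot}. Studying a model through centers of valuations is Zariski's method \cite[Chapter VI, \S17]{ZS}, and our induction imitates Tate's use of Laurent coverings \cite{Tat71}. The ideals of the components on a chart are those of \cite{Gub13,FR}, and the finiteness argument is Gordan's. Fans and monoids over valuative monoids are developed in \cite{ALPT,AHLS}. In particular, \cite{AHLS} proves finiteness of saturations over a divisible valuative monoid and shows that it fails in general.

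\section{Value groups and monomial valuations}

\subsection{Truncations}
The convex hull of $\Delta_i$ in $\Lambda$ has the form $0\times\RR^{j_i}$. Let $\varepsilon_i\colon\Lambda\to\Lambda$ set the last $j_i$ coordinates to zero. This map preserves weak inequalities, $\varepsilon_0$ is the identity, and $\Gamma\cap\ker\varepsilon_i=\Delta_i$. Hence $\nu_i=\varepsilon_i\circ\nu$ is a valuation with ring $R_i$, and we identify $\Gamma_i$ with $\varepsilon_i(\Gamma)$.

The set $\cE$ consists of the order-preserving endomorphisms of $\Lambda$ given by diagonal matrices. All that matters below is that it contains $0$ and the $\varepsilon_i$.

\subsection{Monomial valuations}
Let $F$ be the fraction field of $K[M]$. For $w\in N_\Lambda$, the formula
\[
\nu_{i,w}\Big(\sum a_u\chi^u\Big)=\min_{a_u\neq0}\big(\nu_i(a_u)+\langle u,w\rangle\big)
\]
defines, by Gauss's lemma, a valuation of $F$ extending $\nu_i$. We write $\nu_w$ for $\nu_{0,w}$.

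A \emph{monomial} is an element $f=a\chi^u$ with $a\in K^\times$, and $u$ is its \emph{exponent}. By the value, sign or minimum of $f$ on a subset of $N_\Lambda$ we mean that of the affine function $w\mapsto\nu_w(f)$. Sets such as $\{f\ge0\}$ are understood in the same way. Since $\Lambda$ is a $\QQ$-vector space, we can average finitely many points of $N_\Lambda$, and these functions respect averages.

\section{Polyhedral geometry over $\Lambda$}

\subsection{Rational polyhedra}\label{ss:poly}
The \emph{polyhedron cut out by} monomials $f_1,\dots,f_r$, with exponents $u_1,\dots,u_r$, is
\[
P=\{f_1\ge0\}\cap\dots\cap\{f_r\ge0\}\subset N_\Lambda .
\]
We allow $r=0$. We call $P$ \emph{pointed} if the $u_j$ span $M_\QQ$. A \emph{face} is a set $P\cap\{g=0\}$, where $g$ is a monomial that is nonnegative on $P$. Equivalently, it is obtained from some presentation of $P$ by turning inequalities into equalities. A \emph{vertex} is a face consisting of one point.

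For $w\in P$, let $J(w)=\{j:\nu_w(f_j)=0\}$ be the set of \emph{active} indices, and define the local cone
\[
\LC_w(P)=\{e\in N_\RR:\langle u_j,e\rangle\ge0\text{ for all }j\in J(w)\}.
\]
We can \emph{slide} $w$ along any $e\in N\cap\LC_w(P)$, as follows. If all $\langle u_j,e\rangle$ are nonnegative, then $w+\lambda e\in P$ for every $\lambda\ge0$ in $\Lambda$. Otherwise put
\[
\lambda=\min\big\{\nu_w(f_j)/|\langle u_j,e\rangle|:\langle u_j,e\rangle<0\big\}>0.
\]
Then $w+\lambda e\in P$, and a new index is active there.

Thus $e\in N$ lies in $\LC_w(P)$ exactly when $w+\lambda e\in P$ for some $\lambda>0$, so the local cone does not depend on the presentation. Moreover, $w$ is a vertex exactly when the active exponents span $M_\QQ$. Indeed, if they span, the active equalities define $\{w\}$. If not, we can slide along both $e$ and $-e$ for some $e\ne0$, and every face through $w$ contains the resulting points. In particular, vertices lie in $\Hom(M,\QQ\Gamma)$.

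\begin{lemma}\label{lem:key}
Let $P$ be nonempty, and let $f=a\chi^u$ be a monomial that is nonnegative on $P$.
\begin{itemize}
\item[\bf(i)] The monomial $f$ attains a minimum on $P$. If $P$ is pointed, it does so at a vertex.
\item[\bf(ii)] If the minimum is attained at $w$, there are integers $m\ge1$ and $d_j\ge0$ such that
\begin{equation}\label{eq:key}
f^m=c\prod_{j\in J(w)}f_j^{d_j},\qquad\text{where } c\in R\text{ and }\nu(c)=m\,\nu_w(f).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $e\in N$ and all $\langle u_j,e\rangle\ge0$, then $\langle u,e\rangle\ge0$, since otherwise a long slide would make $f$ negative. In particular, $u$ lies in the span $W\subset M_\QQ$ of the $u_j$.

Suppose that the active exponents at $w\in P$ do not span $W$. Choose $e\in N$ orthogonal to them but not to $W$. By the previous paragraph, we may choose the sign of $e$ so that $\langle u,e\rangle\le0$ and some $\langle u_j,e\rangle<0$. Sliding along $e$ enlarges $J(w)$ and does not increase $f$. After finitely many slides we reach a point whose active exponents span $W$. At such a point the value of $f$ is determined by the active set, so only finitely many values occur. The least of them is the minimum. If $P$ is pointed, these points are vertices.

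(ii) No slide from $w$ decreases $f$, so $u\in\LC_w(P)^\vee$. By duality for rational cones, $mu=\sum_{j\in J(w)}d_ju_j$ for suitable $m$ and $d_j$. This gives \eqref{eq:key} with $c\in K^\times$, and applying $\nu_w$ computes $\nu(c)$.
\end{proof}

Given a polyhedron $P$ and a monomial $g$, write
\[
P^+=P\cap\{g\ge0\},\qquad P^-=P\cap\{g^{-1}\ge0\},\qquad P^0=P^+\cap P^-.
\]

\begin{corollary}\label{cor:ivt}
If $P^+$ and $P^-$ are nonempty, so is $P^0$.
\end{corollary}

\begin{proof}
Let $g$ attain its minimum on $P^+$ at $w$. If $\nu_w(g)>0$, then $g$ is not active at $w$, so \eqref{eq:key} reads $g^m=c\prod f_j^{d_j}$ with $\nu(c)>0$. Then $g$ is positive on $P$, and $P^-$ is empty.
\end{proof}

Everything in this subsection applies equally with $(\nu_i,R_i,\Gamma_i)$ in place of $(\nu,R,\Gamma)$.

\subsection{Admissible fans and recession complexes}
We recall the definitions of \cite[\S3]{FR}. A \emph{$\Gamma$-admissible cone} is a set
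\[
\sigma=\{(w,\varphi)\in N_\Lambda\times\cE:\langle u_j,w\rangle+\varphi(\nu(a_j))\ge0\text{ for }1\le j\le r\},
\]
with $u_j\in M$ and $a_j\in K^\times$, that contains no line of $N_\Lambda\times\{0\}$. The last condition says that the $u_j$ span $M_\QQ$. Faces are obtained by turning inequalities into equalities. A \emph{$\Gamma$-admissible fan} $\Sigma$ is a finite set of such cones, closed under taking faces, in which the intersection of two cones is a face of each. (This is the usual form of the intersection axiom, and the one presupposed by the gluing in \cite{FR}.) The fan is \emph{complete} if its cones cover $N_\Lambda\times\cE$.

Put $\sigma_i=\{w:(w,\varepsilon_i)\in\sigma\}$. This is the pointed polyhedron cut out, with respect to $\nu_i$, by the monomials $f_j=a_j\chi^{u_j}$. The same monomials serve for every $i$. If $\sigma_0$ is nonempty, so is $\sigma_i$, because it contains $\varepsilon_i(\sigma_0)$.

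The nonempty $\sigma_i$, for $\sigma\in\Sigma$, are the \emph{cells} of the \emph{recession complex} $\rec_i(\Sigma)$. Two cells that meet do so in a cell that is a face of both. The vertices of the complex are its one-point cells, and those lying in a given cell are exactly the vertices of that cell.

The \emph{star} of a vertex $w$ is the set of cones $\LC_w(\sigma_i)$ with $w\in\sigma_i$. It is a rational fan in $N_\RR$. Indeed, $\LC_w$ preserves intersections and faces through $w$, and each face of $\LC_w(\sigma_i)$ is given by active equalities, so comes from a face of $\sigma$. The only vertex of $\rec_n(\Sigma)$ is $0$, and we regard $\rec_n(\Sigma)$ as an ordinary fan by identifying it with the star of $0$, which is defined by the same inequalities.

\section{Models and their fibers}

Fix a complete $\Gamma$-admissible fan $\Sigma$. Until \S\ref{ss:fibers}, a cell means a cell of $\rec_0(\Sigma)$.

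\subsection{Affine charts}
For a nonempty polyhedron $P$, let $R[M]^P\subset K[M]$ be the $R$-algebra spanned by the monomials that are nonnegative on $P$, and put $\sU(P)=\Spec R[M]^P$. The $M$-grading defines an action of the torus $\Spec R[M]$.

\begin{lemma}\label{lem:charts}
Let $P$ be a nonempty polyhedron cut out by $f_1,\dots,f_r$.
\begin{itemize}
\item[\bf(i)] A valuation ring $V\supset R$ of $F$ contains $R[M]^P$ if and only if it contains $f_1,\dots,f_r$.
\item[\bf(ii)] If $Q=P\cap\{g=0\}$ is a nonempty face, with $g\ge0$ on $P$, then $R[M]^Q=R[M]^P[g^{-1}]$.
\item[\bf(iii)] If $P=\sigma_0$ with $\sigma\in\Sigma$, then $R[M]^P\otimes_RR_i=R_i[M]^{\sigma_i}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, a monomial $f$ lies in $R[M]^P$ if and only if $f^m=c\prod f_j^{d_j}$ for some $m\ge1$, $d_j\ge0$ and $c\in R$. Part (i) follows, because $f^m\in V$ implies $f\in V$.

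For (ii), the face $Q$ is cut out by the $f_j$ and $g^{-1}$. If $f^m=cg^{-d}\prod f_j^{d_j}$, then $fg^d$ is nonnegative on $P$.

For (iii), take the $f_j$ to define $\sigma$. The monomials of $R_i[M]^{\sigma_i}$ are described by the same equation with $c\in R_i$, which gives one inclusion. For the other, choose $s\in R\setminus\fp_i$ with $sc\in R$. Then $sf\in R[M]^P$.
\end{proof}

\begin{definition}[\cite{FR}]
The \emph{model} $\sY=\sY(\Sigma)$ is $\varinjlim\sU(P)$, where $P$ runs over the cells and the maps are the equivariant open immersions of Lemma~\ref{lem:charts}(ii).
\end{definition}

Every chart has function field $F$: by part (iii), $R[M]^P\otimes K$ contains $\chi^u$ for all lattice points $u$ of the full-dimensional cone generated by the $u_j$. The gluing identifies only points with the same local ring in $F$, and distinct points of one chart have distinct local rings. So $\sY$ is a scheme in which the charts are open. Two charts are identified along zigzags of face inclusions, which may be taken without repeated cells. There are finitely many such zigzags, and each identifies quasi-compact open sets. Hence $\sY$ is quasi-compact and quasi-separated.

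\subsection{Centers of valuations}
A \emph{center} of a valuation ring $V$ of $F$ is a point of $\sY$ whose local ring is dominated by $V$. There is one center on $\sU(P)$ if $R[M]^P\subset V$, and none otherwise.

\begin{proposition}\label{prop:center}
Every valuation ring $V\supset R$ of $F$ has exactly one center on $\sY$.
\end{proposition}

\begin{proof}
Call an arbitrary polyhedron $C$ \emph{good} if it is nonempty and $R[M]^C\subset V$. A polyhedron containing a good one is good. By Lemma~\ref{lem:charts}(i), a nonempty polyhedron is good exactly when the monomials cutting it out lie in $V$. In particular $N_\Lambda$ is good. For any monomial $g$ we have:
\begin{itemize}
\item[(a)] If $C$ is good, so is $C^+$ or $C^-$. Indeed, if one of them is empty, the other is $C$. Otherwise we use that $g$ or $g^{-1}$ lies in $V$.
\item[(b)] If $C^+$ and $C^-$ are good, so is $C^0$. Indeed, it is cut out by monomials in $V$, and it is nonempty by Corollary~\ref{cor:ivt}.
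\end{itemize}

Let $S(C)\subset\sY$ be the set of centers of $V$ on those charts $\sU(P)$ for which $P\cap C$ is good. This set increases with $C$, and is empty unless $C$ is good. We claim that it is a single point whenever $C$ is good. The case $C=N_\Lambda$ is the proposition. Fix a presentation of each cell, and induct on the number of monomials in these presentations that take both positive and negative values on $C$.

Suppose there are none. Then $C$ lies in a cell. If it did not, each cell $P$ would have a defining monomial that is negative at some $w_P\in C$, and therefore nonpositive on $C$. All these monomials would be negative at the average of the points $w_P$. That average would lie in no cell, contrary to completeness. So let $P$ be a cell containing $C$. The center on $\sU(P)$ belongs to $S(C)$. If $Q$ is a cell and $Q\cap C$ is good, then $P\cap Q$ is good, and the center on $\sU(P\cap Q)$ is the center on both $\sU(P)$ and $\sU(Q)$. Thus $S(C)$ is a point.

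Now suppose that a defining monomial $g$ takes both signs on $C$. Applying (a) to each $P\cap C$ gives
\[
S(C)=S(C^+)\cup S(C^-).
\]
If only one of $C^+$ and $C^-$ is good, we are done by induction. If both are, then by (b) and induction $S(C^+)$, $S(C^-)$ and $S(C^0)$ are single points. The last is contained in the other two, so all three agree.
\end{proof}

We use the valuative criterion in the following form \cite[Tag 0894]{Stacks}. Let $Y$ be an integral, quasi-compact, quasi-separated $R$-scheme with function field $F\supset R$. If every valuation ring $V\supset R$ of $F$ has exactly one center on $Y$, then $Y$ is separated and universally closed over $R$.

\begin{corollary}\label{cor:closed}
The scheme $\sY$ is integral, and it is flat, separated and universally closed over $R$.
\end{corollary}

\begin{proof}
The case $V=F$ of the proposition shows that the charts share their generic point. So $\sY$ is integral and the criterion applies. The rings $R[M]^P$ are torsion-free over a valuation ring, hence flat.
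\end{proof}

\subsection{Finite type}

\begin{proposition}\label{prop:finite}
The scheme $\sY$ is of finite type over $R$ if and only if \eqref{F} holds.
\end{proposition}

\begin{proof}
Condition \eqref{F} says that, for each vertex $w$, every graded piece of $R[M]^{\{w\}}$ is a finitely generated $R$-module. Assume this, and let $P$ be a cell. By Lemma~\ref{lem:key}(i), each nonzero graded piece of $R[M]^P$ is a graded piece of $R[M]^{\{w\}}$ for some vertex $w$. For a monomial $f$ as in \eqref{eq:key}, the quotient $f/\prod f_j^{\lfloor d_j/m\rfloor}$ lies in $R[M]^P$, and its exponent lies in the bounded set $\sum_j[0,1]u_j$. So $R[M]^P$ is generated by the $f_j$ and finitely many graded pieces.

Conversely, suppose that $R[M]^{\{w\}}$ is generated by monomials $g_1,\dots,g_s$, and fix $u\in M$. By Dickson's lemma, the set of $b\in\ZZ_{\ge0}^s$ for which $\prod g_l^{b_l}$ has exponent $u$ has finitely many minimal elements. The corresponding products generate the piece of degree $u$ over the piece of degree $0$, which is $R$.
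\end{proof}

\begin{example}\label{ex}
\textbf{A model of $\PP^1$ that is not proper.}
Let $K=\CC((y))((x))$, with $\nu(x)=(1,0)$ and $\nu(y)=(0,1)$, and let $M=\ZZ$. The two cones defined by $x^{-1}\chi^2$ and by its inverse form, with their faces, a complete $\ZZ^2$-admissible fan. The only vertex of $\rec_0(\Sigma)$ is $w=(\frac12,0)$. The set of $\gamma\in\ZZ^2$ with $\gamma+w\ge0$ is $\ZZ_{\ge0}\times\ZZ$, which has no least element. So $\sY(\Sigma)$ is not of finite type. Concretely, $R[M]^{\{w\}}$ contains $y^{-d}\chi$ for every $d$.
\end{example}

\subsection{The intermediate fibers}\label{ss:fibers}
Fix $i$ and put $Y_i=\sY_{\wK_i}$. Values of monomials now refer to $\nu_i$. Let $\Sigma'$ be the set of $\sigma\in\Sigma$ with $\sigma_0\ne\emptyset$, and put $A_\sigma=R_i[M]^{\sigma_i}$ for $\sigma\in\Sigma'$. By Lemma~\ref{lem:charts}(iii), the fiber $Y_i$ is covered by the open sets $U_\sigma=\Spec A_\sigma/\fp_iA_\sigma$.

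For $w\in N_\Lambda$, let $y_w$ be the center of $\nu_{i,w}$. It lies in $Y_i$, because $\nu_{i,w}$ extends $\nu_i$. Let $Z_w$ be its closure in $Y_i$, with the reduced structure. Lemma~\ref{lem:charts}(i) and the uniqueness of centers give
\begin{equation}\label{eq:meet}
Z_w\cap U_\sigma\ne\emptyset\iff y_w\in U_\sigma\iff w\in\sigma_i .
\end{equation}
In that case $Z_w\cap U_\sigma$ is defined by the prime ideal
\[
\fq_w=\{h\in A_\sigma:\nu_{i,w}(h)>0\}.
\]
This ideal is spanned by monomials, so $Z_w$ is torus-invariant.

\begin{proposition}\label{prop:components}
The map $w\mapsto Z_w$ is a bijection from the vertices of $\rec_i(\Sigma)$ to the irreducible components of $Y_i$. If all these vertices lie in $\Hom(M,\Gamma_i)$, then $Y_i$ is reduced.
\end{proposition}

\begin{proof}
Fix $\sigma\in\Sigma'$, and let $I\supset\fp_iA_\sigma$ be the intersection of the $\fq_w$ over the vertices of $\sigma_i$. It is spanned by monomials $f$ that are positive at every vertex of $\sigma_i$. By Lemma~\ref{lem:key}, such an $f$ has a positive minimum $\mu$, attained at a vertex, and $f^m\in\fp_iA_\sigma$. Hence $I$ is the radical of $\fp_iA_\sigma$, and the $Z_w$ cover $Y_i$. If the vertices lie in $\Hom(M,\Gamma_i)$, then $\mu=\nu_i(b)$ for some $b\in\fp_i$, and $f=b\cdot(f/b)\in\fp_iA_\sigma$. So $Y_i$ is reduced in that case.

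It remains to see that $y_w\notin Z_{w'}$ for distinct vertices $w$ and $w'$. Choose $\sigma$ with $y_w\in U_\sigma$. By \eqref{eq:meet} we may assume that $w'\in\sigma_i$. A monomial defining the face $\{w\}$ of $\sigma_i$ then lies in $\fq_{w'}$ but not in $\fq_w$.
\end{proof}

\begin{proposition}\label{prop:star}
For each vertex $w$ of $\rec_i(\Sigma)$, the scheme $Z_w$ is proper over $\wK_i$. It is equivariantly isomorphic to the toric variety of the star of $w$ with character lattice $M_w$.
\end{proposition}

\begin{proof}
The lattice $M_w$ has finite index in $M$, since $w\in\Hom(M,\QQ\Gamma_i)$. Using a basis, choose monomials $t^u$ of exponent $u\in M_w$, multiplicatively in $u$, with value $0$ at $w$. Every monomial with value $0$ at $w$ is some $t^u$ times a unit of $R_i$. By the formula for $\nu_{i,w}$, the residues of the $t^u$ are linearly independent over $\wK_i$. They identify $\wK_i[M_w]$ with a subring of the residue field of $\nu_{i,w}$.

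Let $\sigma\in\Sigma'$ with $w\in\sigma_i$. If $t^u\in A_\sigma$, then it is minimal at $w$, so by \eqref{eq:key} the vector $u$ is a nonnegative combination of active exponents. Conversely, for such $u$ a power of $t^u$ is a unit times a product of active monomials, so $t^u\in A_\sigma$. Therefore, inside the residue field,
\[
A_\sigma/\fq_w=\wK_i\big[\LC_w(\sigma_i)^\vee\cap M_w\big].
\]
So $Z_w$ is of finite type, and it is proper by Corollary~\ref{cor:closed}.

Let $\Phi$ be the subfan of the star formed by these cones $\LC_w(\sigma_i)$ and their faces. Both $Z_w$ and the toric variety of $\Phi$ are separated integral schemes, covered by the spectra of the same subrings of one function field. In such a scheme $\Spec B\cap\Spec B'=\Spec BB'$, so the two are isomorphic. The isomorphism respects the gradings, and hence the torus actions. Finally, a proper toric variety has a complete fan \cite[\S2.4]{Ful93}, so $\Phi$ is the whole star.
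\end{proof}

\begin{proof}[Proof of part {\bf(i)} of the Main Theorem]
By the last two propositions, $Y_i^{\mathrm{red}}$ is the union of the proper toric varieties $Z_w$. Suppose that $Z_w$ and $Z_{w'}$ meet, and put $z=(w+w')/2$. On each chart meeting both we have $\fq_w+\fq_{w'}=\fq_z$, since a monomial of $A_\sigma$ is positive at $z$ exactly when it is positive at $w$ or at $w'$. In particular $y_z\in Z_w\cap Z_{w'}$, so $Z_z$ meets no other chart. Thus $Z_w\cap Z_{w'}=Z_z$ as schemes. Being integral and invariant, this is an orbit closure in both $Z_w$ and $Z_{w'}$.

To see that $Y_i^{\mathrm{red}}$ is the scheme glued along these intersections, we check that
\[
A_\sigma\longrightarrow\prod_wA_\sigma/\fq_w\rightrightarrows\prod_{w,w'}A_\sigma/(\fq_w+\fq_{w'})
\]
is exact in the middle, where $w$ and $w'$ run over the vertices of $\sigma_i$. In a degree where the middle term is nonzero, $A_\sigma$ is generated over $R_i$ by a monomial $f$ with minimum $0$. In that degree, each factor is $\wK_if$ if $f$ has value $0$ at the one or two vertices indexing it, and is zero otherwise. A compatible tuple is therefore the image of a multiple of $f$.
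\end{proof}

\begin{proof}[Proof of the remaining parts of the Main Theorem]
The assertions about $\sY\to\Spec R$ are Corollary~\ref{cor:closed} and Proposition~\ref{prop:finite}. Part (ii) is Propositions~\ref{prop:components} and~\ref{prop:star}. Part (iii) is their case $i=n$: the only vertex is $0$, we have $M_0=M$, and the fiber is reduced. If $K$ is algebraically closed, each $\Gamma_i$ is divisible, so the vertices of $\rec_i(\Sigma)$ lie in $\Hom(M,\Gamma_i)$. Then \eqref{F} holds, and every fiber is reduced by Proposition~\ref{prop:components}.
\end{proof}

\end{document}
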